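\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dP}{\,\mathrm{d}P}

\title{Universal consistency of kernel rules and differentiation of measures in Polish metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the Polish metric spaces in which averages over small balls converge in probability, for every probability measure and every integrable function. This problem goes back to Preiss (1983). Kumari and Pestov (2024) conjectured that these are the spaces of $\sigma$-finite de Groot dimension. The correct condition is strictly weaker, and a compact subset of Hilbert space refutes the conjecture. We then give necessary and sufficient conditions on the space and on a range of bandwidths for universal consistency of the moving window rule, in regression and in classification. All conditions are stated in terms of packing numbers.
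\end{abstract}

\section{Introduction}

When the covariates are curves, images or shapes, a distance between them is often all that a statistician can use. The simplest procedure then averages the responses over a small ball around the point of interest. In $\R^d$ this is consistent whatever the distribution of the data. In a general Polish metric space $(\X,\rho)$, by which we mean a non-empty, complete and separable one, it may fail. The analytic reason is that averages of a measurable function over small balls need not approach that function.

Meister \cite{Me} obtains minimax rates for this procedure under H\"older constraints, by applying metric entropy to the sample space. Covering numbers limit the total mass of the points whose neighbourhoods have small probability, uniformly over all design measures. Conversely, packings carry the least favourable designs. We use both halves of this idea in a problem without smoothness constraints. Applied inside a single ball, the first half controls the bias for every integrable regression function. Iterated over infinitely many scales, the second half shows that the resulting conditions are necessary.

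We treat two problems: differentiation of measures (Section~\ref{s3}) and universal consistency in regression and classification (Section~\ref{s4}). Each of these sections reviews the earlier work on its problem. The entropy conditions and two lemmas common to both are given in Section~\ref{s2}. Section~\ref{s5} contains the proofs.

\section{Local entropy conditions}\label{s2}

We write $B(x,r)=\{y\in\X:\rho(x,y)<r\}$. An \emph{$r$-packing} of $A\subseteq\X$ is a finite subset of $A$ in which distinct points have distance greater than $r$. The packing number $\D(r,A)$ is the supremum of the cardinalities of these subsets. The \emph{local packing number} is
\[
\cL(r,A):=\sup_{y\in\X}\D\bigl(r,A\cap B(y,r)\bigr).
\]
Both numbers are monotone and finitely subadditive in $A$. Since all inequalities in their definitions are strict, neither changes when $A$ is replaced by its closure.

A set $A$ has \emph{finite de Groot dimension} in $\X$ on some scale if $\limsup_{r\downarrow0}\cL(r,A)<\infty$. The usual definition employs closed balls, which makes no difference because $r$ can be enlarged slightly. A space which is a countable union of such sets has \emph{$\sigma$-finite de Groot dimension}.

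Our condition on the space is the following.
\begin{itemize}
\item[(L)] For every non-empty closed set $K\subseteq\X$ there are finitely many open sets $U_1,\dots,U_q$, each of which meets $K$, such that
\[
\limsup_{r\downarrow0}\ \min_{1\le i\le q}\cL(r,K\cap U_i)<\infty .
\]
\end{itemize}
A \emph{bandwidth sequence} is a sequence of positive numbers $h_n\to0$. The next two conditions on such a sequence govern the bias and the variance, respectively.
\begin{itemize}
\item[(B)] For every infinite $H\subseteq\N$ there are an infinite $H'\subseteq H$ and a countable cover $\{A_j\}$ of $\X$ such that
\[
\limsup_{n\in H'}\cL(h_n,A_j)<\infty\qquad\text{for all }j.
\]
\item[(V)] For every infinite $H\subseteq\N$ and every $\varepsilon>0$ there are an infinite $H'\subseteq H$ and a countable cover $\{A_j\}$ of $\X$ such that
\[
\sum_j\limsup_{n\in H'}\,n^{-1}\D(h_n,A_j)\le\varepsilon .
\]
\end{itemize}
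The sets $A_j$ can always be taken closed. We illustrate the conditions by two examples.

\begin{exa}[Doubling spaces]\label{e1}
Suppose that every ball of radius $r$ is covered by $m$ balls of radius $r/2$, with $m$ independent of $r$. Then $\cL(r,\X)\le m$, so that (L) holds, and (B) holds for every bandwidth sequence.

In $\R^d$, condition (V) is equivalent to $nh_n^d\to\infty$. If this limit holds, cover the space by unit cubes. If $nh_n^d$ is bounded along $H$, then the $j$th term in (V) is at least a fixed positive multiple of the volume of $\overline{A_j}$, and the sum is infinite.
\end{exa}

\begin{exa}[Convex classes of functions]\label{e2}
Let $\X$ be a closed, convex and infinite-dimensional subset of a separable Banach space. This includes the closed classes of smooth and of monotonic functions in \cite{Me}. Let $\rho$ be any complete metric which induces the norm topology on $\X$. Then (L) fails with $K=\X$.

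Indeed, fix $d$ and non-empty open sets $U_1,\dots,U_q$. Each $U_i$ contains a homeomorphic copy $Q_i$ of $[0,1]^d$. The closed $r$-balls around a maximal $r$-packing of $Q_i$ cover $Q_i$, and for small $r$ none of them meets two opposite faces. By Lebesgue's covering theorem (see \cite{En}), in any finite closed cover with this property some point $y_i\in Q_i$ belongs to $d+1$ members. Hence $\min_i\cL(r',U_i)\ge d+1$ for $r'$ slightly larger than $r$.

If $\rho$ is the norm metric, we may take $U_i$ convex and contract the configuration towards $y_i$. Thus $\cL(r,U)\to\infty$ as $r\downarrow0$ for every non-empty open $U$. By Lemma~\ref{l2} below, no bandwidth sequence satisfies (B).
\end{exa}

For a Borel probability measure $P$ on $\X$ we put $\psi(x,r):=P(B(x,r))$. By separability, $\psi(\cdot,r)$ is measurable and $P$-almost everywhere positive. We call $r>0$ \emph{regular} for $P$ if $(P\otimes P)(\{\rho=r\})=0$. All but countably many radii are regular.

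Our first lemma sharpens and localises Lemma~2.1 of \cite{Me}, whose proof bounds $P(\psi(\cdot,r)\le\delta)$ by $\delta$ times a covering number at radius $r/2$. For exact conditions we cannot lose this factor of two in the radius. We avoid the loss by the random ordering argument behind the Caro--Wei inequality (see \cite{AS}). For $A=\X$, the link between averaging operators and packings of this kind appears in Aldaz \cite{Al}.

\begin{lemma}\label{l1}
If $r$ is regular for $P$ and $A$ is a Borel set, then
\[
\int_A\frac{\dP(x)}{\psi(x,r)}\le\D(r,A),
\qquad
\sup_{y\in\X}\int_{A\cap B(y,r)}\frac{\dP(x)}{\psi(x,r)}\le\cL(r,A).
\]
\end{lemma}

The second lemma turns the absence of a good cover into large packings which occur everywhere in a closed set \emph{at the same radii}. It is in the spirit of the theorem of Laczkovich \cite{La} on upper limits of sequences of sets.

\begin{lemma}\label{l2}
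Let $\phi_n$, $n\in\N$, be monotone $[0,\infty]$-valued functions on the subsets of $\X$ with $\phi_n(\overline A)=\phi_n(A)$. Then exactly one of the following holds.
\begin{itemize}
\item[\rm(I)] For every infinite $H\subseteq\N$ there are an infinite $H'\subseteq H$ and a countable cover $\{A_j\}$ of $\X$ with $\limsup_{n\in H'}\phi_n(A_j)<\infty$ for all $j$.
\item[\rm(II)] There are a non-empty closed set $K$ and an infinite $H\subseteq\N$ such that $\phi_n(K\cap U)\to\infty$ along $H$ for every open set $U$ which meets $K$.
\end{itemize}
\end{lemma}

\section{Differentiation of measures}\label{s3}

For $f\in L_1(P)$ we consider the averages
\[
T_rf(x):=\frac1{\psi(x,r)}\int_{B(x,r)}f\dP .
\]
The space has the \emph{weak Lebesgue--Besicovitch property} if $T_rf\to f$ in $P$-probability as $r\downarrow0$, for every $P$ and every $f\in L_1(P)$. The \emph{strong} property requires almost sure convergence.

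Both properties can fail; in Hilbert space they fail even for a Gaussian measure (Preiss \cite{P81}). Preiss \cite{P83} characterised the strong property by $\sigma$-finite dimensionality of the metric, now usually called $\sigma$-finite Nagata dimension, and raised the question of convergence in measure. Assouad and Quentin de Gromard \cite{AQ} showed that the less restrictive de Groot dimension gives a sufficient condition for the weak property. Kumari and Pestov \cite{KP} conjectured that, for Polish metric spaces, the weak property is equivalent to $\sigma$-finite de Groot dimension.

Their conjecture also listed universal consistency of the $k$-nearest neighbour rule as a third equivalent statement. Pestov \cite{Pe} has since shown that this statement corresponds to the strong property instead. As far as we know, the equivalence between the weak property and $\sigma$-finite de Groot dimension has remained open, and no geometric characterisation of the weak property has been given. The following two theorems settle both questions.

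\begin{thm}\label{t1}
For a Polish metric space $(\X,\rho)$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] The space has the weak Lebesgue--Besicovitch property.
\item[\rm(b)] Condition {\rm(L)} holds.
\item[\rm(c)] Every bandwidth sequence satisfies {\rm(B)}.
\end{itemize}
The equivalence also holds if closed balls are used in {\rm(a)}. If these statements fail, then for every $\varepsilon\in(0,1)$ there are a probability measure $P$, a Borel set $G$ and radii $r_k\to0$ with
\[
P(G)=1-\varepsilon,\qquad \sup_{x\in G}T_{r_k}1_G(x)\longrightarrow0 .
\]
\end{thm}

\begin{rem}
Condition (L) with $q=1$ is exactly $\sigma$-finite de Groot dimension. One direction is Baire's theorem in $K$. For the other, let $O$ be the union of all open sets which are countable unions of sets of finite de Groot dimension. By separability, $O$ is such a set itself. If $K=\X\setminus O$ were non-empty, the set $U_1$ from (L) would be such a set as well, although it meets $K$.

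The conjectured equivalence is true if the isometries of $\X$ act transitively. Then $\cL(r,U)=\cL(r,\X)$ as soon as $U$ contains a ball of radius $r$, so that (L) with $K=\X$ forces finite de Groot dimension.
\end{rem}

In general, the index which attains the minimum in (L) must be allowed to depend on $r$.

\begin{thm}\label{t2}
There is a compact subset of $\ell_2$ which, under the norm metric, has the weak Lebesgue--Besicovitch property but does not have $\sigma$-finite de Groot dimension.
\end{thm}

In this space every non-empty open set contains arbitrarily large local packings. At any given radius, however, they occur in only one small region, and convergence in probability does not detect them. The conjecture in \cite{KP} is formulated for locally finite measures. On a compact space these are finite, so that Theorem~\ref{t2} refutes that formulation.

\section{Regression and classification}\label{s4}

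Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\dots$ be i.i.d.\ in $\X\times\R$ with $E|Y|<\infty$. We write $P$ for the distribution of $X$ and put $g(x):=E(Y\mid X=x)$. The moving window estimator is
\[
\hat g_n(x):=\frac{\sum_{j=1}^nY_j\,1\{\rho(x,X_j)<h_n\}}{\sum_{j=1}^n1\{\rho(x,X_j)<h_n\}},\qquad 0/0:=0 .
\]
For $Y\in\{0,1\}$ we use the classifier $\varphi_n:=1\{\hat g_n>1/2\}$. It is \emph{universally consistent} if $\Pr(\varphi_n(X)\ne Y)$ tends to the Bayes risk for every distribution on $\X\times\{0,1\}$. Given the data, its excess risk is at most $2\int|\hat g_n-g|\dP$ (\cite{DGL}, Theorem~2.2).

In $\R^d$, universal consistency under $h_n\to0$ and $nh_n^d\to\infty$ is due to Devroye and Wagner \cite{DW} and to Spiegelman and Sacks \cite{SS}. Devroye and Krzy\.zak \cite{DK} prove an equivalence theorem with exponential bounds; we borrow their concentration argument. For functional data, Abraham, Biau and Cadre \cite{ABC} show that the rule can be inconsistent. Their sufficient conditions, like those of Forzani, Fraiman and Llop \cite{FFL}, assume a differentiation property of the unknown distribution. Meister \cite{Me} assumes that $g$ is H\"older continuous.

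For the $k$-nearest neighbour classifier, the admissible spaces have been determined by C\'erou and Guyader \cite{CG}, Collins, Kumari and Pestov \cite{CKP} and Pestov \cite{Pe}; for regression see also \cite{GPWW}. Other procedures are universally consistent in every Polish metric space (Hanneke et al.\ \cite{HKSW}). We now determine when the moving window rule is.

\begin{thm}\label{t3}
Let the bandwidth sequence satisfy {\rm(B)} and {\rm(V)}, and let every $h_n$ be regular for $P$.
\begin{itemize}
\item[\rm(a)] We have $\hat g_n(X)\to g(X)$ in probability.
\item[\rm(b)] If $Y$ is bounded, then for every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,
\[
\Pr\Bigl(\int|\hat g_n-g|\dP>\varepsilon\Bigr)\le e^{-cn}.
\]
\end{itemize}
\end{thm}

For bounded responses, the integrated squared error therefore tends to zero almost surely and in the mean. So does the excess risk of $\varphi_n$. The converse requires only the weakest of these conclusions.

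\begin{thm}\label{t4}
If $\varphi_n$ is universally consistent, then its bandwidth sequence satisfies {\rm(B)} and {\rm(V)}. Moreover, if {\rm(B)} fails, then for every $\varepsilon\in(0,1)$ there is a distribution with Bayes risk zero and
\[
\limsup_{n\to\infty}\Pr(\varphi_n(X)\ne Y)\ge1-\varepsilon .
\]
\end{thm}

For a single bandwidth sequence, these two theorems match except for distributions under which a distance equals some $h_n$ with positive probability. This exception disappears when the bandwidths vary in intervals, however short.

\begin{thm}\label{t5}
Let $0\le a_n<b_n\to0$, and let $\mathcal H$ be the set of all sequences with $a_n<h_n<b_n$ for all $n$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The classifier $\varphi_n$ is universally consistent for every sequence in $\mathcal H$.
\item[\rm(b)] The conclusions of Theorem~\ref{t3} hold for every sequence in $\mathcal H$ and every distribution with $E|Y|<\infty$.
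\item[\rm(c)] Every sequence in $\mathcal H$ satisfies {\rm(B)} and {\rm(V)}.
\end{itemize}
If $\X$ is compact, then $\varphi_n$ is universally consistent for all bandwidth sequences with $\D(h_n/2,\X)=o(n)$ if and only if {\rm(L)} holds.
\end{thm}

By Example~\ref{e1}, these results reduce to the classical bandwidth condition in $\R^d$. By Example~\ref{e2}, no bandwidth sequence is universally consistent on the convex function classes of \cite{Me}. On a compact class of that kind, no other metric with the same topology makes the rule universally consistent for all slowly decreasing bandwidths. Finally, the sets in (V) are totally bounded, so that a universally consistent bandwidth sequence can exist only if $\X$ is $\sigma$-compact. Our characterisation concerns deterministic bandwidths and the window kernel; we do not treat data-driven selectors.

\section{Proofs}\label{s5}

\begin{proof}[Proof of Lemma~\ref{l1}]
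Let $X_1,X_2,\dots$ be i.i.d.\ with distribution $P$. Select the index $i$ if $X_i\in A$ and $\rho(X_i,X_j)\ge r$ for all $j<i$. Since $r$ is regular, the selected points almost surely have mutual distances greater than $r$. Hence at most $\D(r,A)$ indices are selected. The expected number of selected indices is
\[
\sum_{i\ge1}\int_A\bigl(1-\psi(x,r)\bigr)^{i-1}\dP(x)=\int_A\frac{\dP(x)}{\psi(x,r)} .
\]
This proves the first inequality. Applying it to $A\cap B(y,r)$ gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Suppose that both statements hold. Apply (I) to the set $H$ from (II), and take the $A_j$ closed. By Baire's theorem, some $A_j$ contains a non-empty set $K\cap U$ with $U$ open. This contradicts (II).

It remains to derive (II) from the failure of (I). Call a set \emph{$H$-small} if it is covered by countably many sets $A$ with $\limsup_{n\in H}\phi_n(A)<\infty$. Subsets and countable unions of $H$-small sets are $H$-small. An $H$-small set is also $H'$-small if $H'$ is infinite and $H'\setminus H$ is finite. As (I) fails, there is an infinite $H_0$ such that $\X$ is not $H$-small for any infinite $H\subseteq H_0$.

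Let $O_1,O_2,\dots$ be a base of the topology. We define $H_0\supseteq H_1\supseteq\cdots$ recursively. If $O_i$ is $H$-small for some infinite $H\subseteq H_{i-1}$, let $H_i$ be such a set and call $O_i$ \emph{removed}. Otherwise put $H_i:=H_{i-1}$. Choose an infinite $H_*\subseteq H_0$ such that $H_*\setminus H_i$ is finite for every $i$. The union $O$ of the removed sets is $H_*$-small. Hence the closed set $K:=\X\setminus O$ is non-empty.

Let $U$ be an open set which meets $K$. Choose $O_i\subseteq U$ which meets $K$; it has not been removed. If $\phi_n(K\cap U)$ were bounded along an infinite $H\subseteq H_*$, then $O_i\subseteq O\cup(K\cap U)$ would be $(H\cap H_{i-1})$-small and would have been removed. Therefore $\phi_n(K\cap U)\to\infty$ along $H_*$.
\end{proof}

The theorems rest on two further lemmas. The first constructs the unfavourable measures. Placing atoms at the common points of many balls is a classical device in differentiation theory; compare \cite{P83,CG,Pe}.

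\begin{lemma}\label{l3}
Let $(h_n)$ be a bandwidth sequence.
\begin{itemize}
\item[\rm(a)] Suppose that {\rm(II)} holds for $\phi_n=\cL(h_n,\cdot)$, and let $\varepsilon\in(0,1)$. Then there are a probability measure $P$, a Borel set $G$ with $P(G)=1-\varepsilon$ and indices $n_1<n_2<\cdots$ such that
\[
T_{h_{n_k}}1_G(x)\le\varepsilon^{-1}2^{-k}\qquad\text{for all }x\in G,\ k\ge1 .
\]
The same bound holds for closed balls.
\item[\rm(b)] Suppose that {\rm(II)} holds for $\phi_n=n^{-1}\D(h_n,\cdot)$. Then there are a probability measure $P$ and indices $n_1<n_2<\cdots$ with $n_k\psi(x,h_{n_k})\le1/k$ for $P$-almost all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $K$ and $H$ from (II). We construct finite families $\mathcal U_k$ of open sets which meet $K$ and have positive mutual distances, starting from $\mathcal U_0:=\{\X\}$ and $n_0:=0$.

Given $\mathcal U_{k-1}$, choose $n_k\in H$ with $n_k>n_{k-1}$ so large that $r_k:=h_{n_k}$ has two properties. First, $r_k$ is smaller than the distances between the members of $\mathcal U_{k-1}$. Second, for each $U\in\mathcal U_{k-1}$ the set $K\cap U$ contains an $r_k$-packing with $m_k$ points. In case (a) we take $m_k:=4^k$ and require this packing to lie in a ball $B(y_U,r_k)$. In case (b) we take $m_k:=2kn_k$. By (II), one index $n_k$ serves all of the finitely many $U$.

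The chosen points have mutual distances greater than $r_k$. Let $\mathcal U_k$ consist of open balls around them, of radius less than $r_k/3$. Take the radius so small that the closures of these balls have mutual distances greater than $r_k$ and lie in their parent sets $U$. In case (a) they shall also lie in $B(y_U,r_k)$. The family $\mathcal U_k$ has $M_k:=m_1\cdots m_k$ members; we put $M_0:=1$.

By completeness, each nested sequence of members of $\mathcal U_1,\mathcal U_2,\dots$ determines one point. This defines a continuous injection of $\prod_k\{1,\dots,m_k\}$ into $\X$. Let $C$ be its image, and let $\nu$ be the image of the uniform product measure. The measure $\nu$ has no atoms. For $x\in C$, the open and the closed $r_k$-ball around $x$ contain the member of $\mathcal U_k$ in which $x$ lies, and they meet no other member. Both have $\nu$-measure $1/M_k$. This proves (b) with $P:=\nu$.

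In case (a), put
\[
P:=(1-\varepsilon)\nu+\varepsilon\sum_{k\ge1}\frac{2^{-k}}{M_{k-1}}\sum_{U\in\mathcal U_{k-1}}\delta_{y_U},
\]
and let $G$ be the set $C$ without the countably many points $y_U$. Then $P(G)=1-\varepsilon$. Let $B$ be the open or the closed $r_k$-ball around some $x\in G$. It contains $y_U$ for some $U\in\mathcal U_{k-1}$, so that
\[
P(G\cap B)\le\frac1{M_k},\qquad P(B)\ge\frac{\varepsilon2^{-k}}{M_{k-1}}=\frac{\varepsilon2^k}{M_k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l4}
Let $(h_n)$ satisfy {\rm(B)}, and let every $h_n$ be regular for $P$.
\begin{itemize}
\item[\rm(a)] For every $\varepsilon>0$ there are $m\in\N$ and closed sets $F_n$ with $P(F_n)\ge1-\varepsilon$ and $\cL(h_n,F_n)\le m$ for all large $n$.
\item[\rm(b)] For every $f\in L_1(P)$ we have $T_{h_n}f\to f$ in $P$-probability.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are $n_1<n_2<\cdots$ such that $\cL(h_{n_m},F)>m$ for every closed $F$ with $P(F)\ge1-\varepsilon$. Apply (B) to $H=\{n_1,n_2,\dots\}$, with closed sets $A_j$. Some finite union $F$ of these sets has $P(F)\ge1-\varepsilon$. By subadditivity $\limsup_{n\in H'}\cL(h_n,F)<\infty$, which is a contradiction.

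(b) Fix $\varepsilon$ and take $m$ and $F_n$ from (a). For large $n$, Fubini's theorem and Lemma~\ref{l1} give
\[
\int_{F_n}|T_{h_n}f|\dP\le\int|f(y)|\int_{F_n\cap B(y,h_n)}\frac{\dP(x)}{\psi(x,h_n)}\dP(y)\le m\|f\|_{L_1(P)} .
\]
If $u$ is bounded and Lipschitz with constant $\lambda$, then $|T_{h_n}u-u|\le\lambda h_n$. Applying the last display to $f-u$ yields
\[
\int_{F_n}|T_{h_n}f-f|\dP\le(m+1)\|f-u\|_{L_1(P)}+\lambda h_n .
\]
Such functions $u$ are dense in $L_1(P)$, so the left side tends to zero. Since $\varepsilon$ is arbitrary, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(a)$\Rightarrow$(b). Suppose that (L) fails for $K$. List the members of a countable base which meet $K$ as $O_1,O_2,\dots$, with repetitions allowed. For each $n$ there is $h_n\in(0,1/n)$ with $\min_{i\le n}\cL(h_n,K\cap O_i)\ge n$. Thus (II) holds for $\phi_n=\cL(h_n,\cdot)$ with $H=\N$. Lemma~\ref{l3}(a) now contradicts (a), for either kind of ball. It also proves the last assertion of the theorem.

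(b)$\Rightarrow$(c). If a bandwidth sequence violates (B), then Lemma~\ref{l2} gives (II) for $\phi_n=\cL(h_n,\cdot)$. The set $K$ from (II) violates (L).

(c)$\Rightarrow$(a). Fix $P$, $f$ and positive radii $r_n\to0$. Almost everywhere, $T_sf$ tends to $T_{r_n}f$ as $s\uparrow r_n$, and to the average over the closed $r_n$-ball as $s\downarrow r_n$. In either case we can choose a regular $h_n\in(r_n/2,2r_n)$ such that $T_{h_n}f$ is within $1/n$ of the average in question, outside a set of probability at most $1/n$. Lemma~\ref{l4}(b) applies to $(h_n)$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\Omega:=\prod_{k\ge1}\{0,1,\dots,k\}$. For $\omega\in\Omega$ and $k\ge0$, write $\omega|k$ for the word formed by its first $k$ letters. Enumerate all these words in order of non-decreasing length, and put $s_v:=10^{-i}$ if $v$ is the $i$th word. Choose orthonormal vectors $e_v\in\ell_2$ for the non-empty words whose last letter is not $0$, and put $e_v:=0$ if the last letter is $0$. Define
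\[
x(\omega):=\sum_{k\ge0}s_{\omega|k}\,e_{\omega|(k+1)},\qquad \X:=\{x(\omega):\omega\in\Omega\}.
\]

Let $\omega\ne\omega'$ have the longest common initial word $v$. The two series agree in the terms with $k<|v|$, where $|v|$ is the length of $v$. Their remaining tails are orthogonal. The squared norm of a tail lies in $[s_v^2,\frac{100}{99}s_v^2]$ if the letter following $v$ is non-zero, and in $[0,\frac1{99}s_v^2]$ otherwise. Hence
\begin{equation}\label{dist}
\frac{\rho(x(\omega),x(\omega'))}{s_v}\in
\begin{cases}
[1,\,1.1)&\text{if one of the two letters following $v$ is $0$},\\
[\sqrt2,\,1.5)&\text{otherwise}.
\end{cases}
\end{equation}
In particular, $\omega\mapsto x(\omega)$ is a continuous injection. So $\X$ is compact, and the sets $\X_v:=\{x(\omega):\omega\text{ begins with }v\}$ form a base of open sets.

Let $\{A_j\}$ be a countable cover of $\X$. By Baire's theorem, some $A_j$ is dense in some $\X_w$. For any word $v$ of length $k$ which extends $w$, choose $x_i\in A_j\cap\X_{vi}$ for $i=0,\dots,k+1$. Put $r:=1.2\,s_v$. By \eqref{dist}, the points $x_1,\dots,x_{k+1}$ form an $r$-packing in $B(x_0,r)$. Letting $k\to\infty$ gives $\limsup_{r\downarrow0}\cL(r,A_j)=\infty$. Thus $\X$ does not have $\sigma$-finite de Groot dimension, even if only balls centred in $A_j$ are admitted.

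It remains to verify (L). Suppose that $x,x'\in B(y,r)$ and $\rho(x,x')>r$. Let $v$ be the longest common initial word of $x$ and $x'$. The point $y$ cannot share its first $|v|+1$ letters with both of them. So its longest common initial word $u$ with one of them is an initial part of $v$. By \eqref{dist},
\[
s_v\le s_u<r<1.5\,s_v .
\]
For given $r$, at most one word $v$ satisfies $s_v<r<1.5\,s_v$. Put $W_r:=\X_v$ if it exists and $W_r:=\emptyset$ otherwise. Then $W_r$ has diameter at most $1.5\,r$, and $\cL(r,A)\le1$ whenever $A\cap W_r=\emptyset$.

Condition (L) is trivial if $K$ is a single point. Otherwise choose open sets $U_1,U_2$ which meet $K$ and have positive distance. For every sufficiently small $r$, at least one of them misses $W_r$. Hence (L) holds, and Theorem~\ref{t1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Write $\psi_n:=\psi(\cdot,h_n)$. We first show that
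\begin{equation}\label{mass}
n\psi_n\longrightarrow\infty\qquad\text{in $P$-probability}.
\end{equation}
Fix $t,\varepsilon>0$ and an infinite $H$, and take $H'$ and closed sets $A_j$ from (V). Choose $J$ with $P(A_1\cup\dots\cup A_J)\ge1-\varepsilon$. By Markov's inequality and Lemma~\ref{l1},
\[
P(n\psi_n\le t)\le\varepsilon+\frac tn\sum_{j\le J}\D(h_n,A_j).
\]
The upper limit along $H'$ is at most $(1+t)\varepsilon$. As $H$ and $\varepsilon$ are arbitrary, \eqref{mass} follows.

Where $\psi_n(x)>0$, put
\[
\xi_n(x):=\frac{\sum_{j=1}^nY_j1_{B(x,h_n)}(X_j)}{n\psi_n(x)},\qquad
\zeta_n(x):=\frac{\sum_{j=1}^n1_{B(x,h_n)}(X_j)}{n\psi_n(x)} .
\]
Then $\xi_n=\hat g_n\zeta_n$ and $E\xi_n(x)=T_{h_n}g(x)$. Bounding the variance gives
\begin{equation}\label{zeta}
E|\zeta_n(x)-1|\le(n\psi_n(x))^{-1/2}.
\end{equation}
For $M>0$ let $g_M(x):=E(|Y|1\{|Y|>M\}\mid X=x)$. We split $Y_j$ according to whether $|Y_j|\le M$. Using the variance for the bounded part and the first moment for the rest, we obtain
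\begin{equation}\label{xi}
E|\xi_n(x)-g(x)|\le|T_{h_n}g(x)-g(x)|+M(n\psi_n(x))^{-1/2}+2T_{h_n}g_M(x).
\end{equation}

(a) By \eqref{mass} and Lemma~\ref{l4}(b), the right side of \eqref{xi} tends to $2g_M$ in $P$-probability. Therefore
\[
\limsup_{n\to\infty}E\min\{1,|\xi_n(X)-g(X)|\}\le2\int g_M\dP,
\]
which tends to zero as $M\to\infty$. Also $\zeta_n(X)\to1$ in probability, by \eqref{mass} and \eqref{zeta}. This proves (a).

(b) We may assume $|Y|\le1$. Then $|\hat g_n|\le1$, so that $|\hat g_n-g|\le|\xi_n-g|+|\zeta_n-1|$. Take $m$ and $F_n$ from Lemma~\ref{l4}(a), with $\varepsilon/4$ in place of $\varepsilon$. For large $n$,
\[
\int|\hat g_n-g|\dP\le\frac\varepsilon2+\Delta_n,\qquad
\Delta_n:=\int_{F_n}\bigl(|\xi_n-g|+|\zeta_n-1|\bigr)\dP .
\]
The expectation of the integrand is at most $4$. It tends to zero in $P$-probability, by \eqref{zeta} and by \eqref{xi} with $M=1$. Hence $E\Delta_n\to0$.

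Replace one observation, with covariate $z$, by another, with covariate $z'$. This changes each of $\xi_n(x)$ and $\zeta_n(x)$ by at most
\[
\frac{1_{B(z,h_n)}(x)+1_{B(z',h_n)}(x)}{n\psi_n(x)} .
\]
By Lemma~\ref{l1}, it changes $\Delta_n$ by at most $b:=4m/n$. The bounded differences inequality \cite{Mc} gives
\[
\Pr(\Delta_n-E\Delta_n>t)\le\exp\{-2t^2/(nb^2)\}=\exp\{-nt^2/(8m^2)\}.
\]
Taking $t=\varepsilon/4$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Suppose that (B) fails. Lemmas~\ref{l2} and~\ref{l3}(a) provide $P$, $G$ and $(n_k)$. Put $Y:=1_G(X)$, so that the Bayes risk is zero. Given that $B(x,h_n)$ contains an observation, $\hat g_n(x)$ has mean $T_{h_n}1_G(x)$; otherwise it vanishes. For $x\in G$, Markov's inequality yields $\Pr(\varphi_{n_k}(x)=1)\le2\varepsilon^{-1}2^{-k}$. Integration over $G$ proves the second assertion, and with it the necessity of (B).

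From now on let $\varphi_n$ be universally consistent. We derive (V) in three steps.

\emph{Step 1: \eqref{mass} holds for every $P$.} Let $Y$ be independent of $X$ with $\Pr(Y=1)=2/3$. The excess risk equals $\frac13\Pr(\varphi_n(X)=0)$. We have $\varphi_n(x)=0$ whenever $B(x,h_n)$ contains no observation with label $1$. Since $1-2t/3\ge3^{-t}$ on $[0,1]$, the excess risk is at least
\[
\frac13\int\Bigl(1-\frac23\psi_n\Bigr)^n\dP\ge\frac13\int3^{-n\psi_n}\dP .
\]
It tends to zero, which gives \eqref{mass}.

\emph{Step 2: reduction to one set.} By Step 1 and Lemma~\ref{l3}(b), statement (II) fails for $\phi_n=n^{-1}\D(h_n,\cdot)$. Hence (I) holds for these functions. Fix an infinite $H$ and $\varepsilon>0$. Apply (I), then (B), and intersect the two covers. We obtain an infinite $H_0\subseteq H$ and a cover of $\X$ by closed sets $C_1,C_2,\dots$, each of which satisfies
\begin{equation}\label{fin}
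\limsup_{n\in H_0}\bigl\{\cL(h_n,C)+n^{-1}\D(h_n,C)\bigr\}<\infty .
\end{equation}
We claim the following for a closed set $C$ with \eqref{fin}. For every infinite $I\subseteq H_0$ and every $\eta>0$, there are an infinite $I'\subseteq I$ and a countable cover $\{A_i\}$ of $C$ with
\begin{equation}\label{claim}
\sum_i\limsup_{n\in I'}n^{-1}\D(h_n,A_i)\le\eta .
\end{equation}
Granting this, we treat $C_1,C_2,\dots$ in turn, using $\eta=\varepsilon2^{-j}$ for $C_j$. This produces index sets $H_0\supseteq H_1\supseteq\cdots$. Choose an infinite $H'\subseteq H_0$ such that every $H'\setminus H_j$ is finite. Then $H'$ and the union of all the covers satisfy (V).

\emph{Step 3: proof of the claim.} By \eqref{fin}, the set $C$ is totally bounded, hence compact. For large $n\in I$, let $S_n$ be an $h_n$-packing of $C$ of largest cardinality. The measures $\nu_n:=n^{-1}\sum_{x\in S_n}\delta_x$ have bounded total mass. Along some infinite $I'\subseteq I$ they converge weakly to a finite measure $\nu$ on $C$.

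Let $A\subseteq C$ be closed, and let $A^\delta$ be its closed $\delta$-neighbourhood. If $h_n<\delta$, then any $h_n$-packing of $A$, joined with $S_n\setminus A^\delta$, is an $h_n$-packing of $C$. The choice of $S_n$ implies $\D(h_n,A)\le n\nu_n(A^\delta)$. Applying the portmanteau theorem and letting $\delta\downarrow0$, we get
\begin{equation}\label{dom}
\limsup_{n\in I'}n^{-1}\D(h_n,A)\le\nu(A).
\end{equation}
If $\nu=0$, the cover $\{C\}$ satisfies \eqref{claim}.

Otherwise we apply Step 1 to $\nu/\nu(C)$. After shrinking $I'$, we have $n\nu(B(x,h_n))\to\infty$ along $I'$ for $\nu$-almost all $x$. Egorov's theorem and inner regularity give a non-empty closed $F\subseteq C$ with $\nu(C\setminus F)\le\eta/2$ and
\[
t_n:=\inf_{x\in F}n\nu(B(x,h_n))\longrightarrow\infty\qquad\text{along }I'.
\]
Consider the open $h_n$-balls around the points of an $h_n$-packing of $F$. No point of $\X$ lies in more than $\cL(h_n,C)$ of them. Summing their $\nu$-measures and using \eqref{fin} gives
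\[
n^{-1}\D(h_n,F)\le\frac{\cL(h_n,C)\,\nu(C)}{t_n}\longrightarrow0\qquad\text{along }I'.
\]
The closed sets $A_i:=\{x\in C:2^i\le\operatorname{dist}(x,F)\le2^{i+1}\}$, $i\in\mathbb Z$, cover $C\setminus F$, and no point lies in more than two of them. By \eqref{dom}, they contribute at most $2\nu(C\setminus F)\le\eta$ to the sum in \eqref{claim}. Together with $F$ they form the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
The bound on the excess risk gives (b)$\Rightarrow$(a), and Theorem~\ref{t4} gives (a)$\Rightarrow$(c). Assume (c), and fix a distribution and $(h_n)\in\mathcal H$. Choose regular radii $h_n'\in(a_n,h_n)$ with
\[
n\Pr\bigl(h_n'\le\rho(X,X_1)<h_n\bigr)\le e^{-n}.
\]
Theorem~\ref{t3} applies to the estimator $\hat g_n'$ with bandwidth $h_n'$, and $\Pr(\hat g_n(X)\ne\hat g_n'(X))\le e^{-n}$. So conclusion (a) of that theorem carries over to $\hat g_n$. If $|Y|\le M$, then $E\int|\hat g_n-\hat g_n'|\dP\le2Me^{-n}$, and conclusion (b) carries over by Markov's inequality.

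Finally, let $\X$ be compact. Suppose that (L) holds and $\D(h_n/2,\X)=o(n)$. Every sequence between $a_n=h_n/2$ and $b_n=2h_n$ satisfies (B) by Theorem~\ref{t1}, and it satisfies (V) with the cover $\{\X\}$. Hence $\varphi_n$ is universally consistent.

If (L) fails, the proof of Theorem~\ref{t1} gives a non-empty closed set $K$ and radii $r_k\to0$ with $\cL(r_k,K\cap U)\to\infty$ for every open $U$ which meets $K$. Put $h_n:=r_{k(n)}$, where $k(n)\to\infty$ so slowly that $\D(h_n/2,\X)=o(n)$. This sequence violates (B) by Lemma~\ref{l2}. By Theorem~\ref{t4}, the classifier is not universally consistent.
\end{proof}

\end{document}
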